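\documentclass[11pt]{amsart}
\usepackage{enumerate,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rep}{\mathtt{rep}}
\newcommand{\oV}{\overline{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Type $D$ quivers and symmetric varieties]{Type $D$ quiver representation varieties\\ and symmetric varieties, one arrow at a time}
\author{Claude}
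\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kinser and Rajchgot which compares orbit closures of type $D$ quiver representations with parabolic orbit closures in $GL(a+b)/GL(a)\times GL(b)$. We view the symmetric variety as a variety of idempotent matrices and construct the embedding by induction on the arrows. The proof uses no rank conditions and no description of the orbits on either side. It applies to every orientation and in every characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
This paper gives a short proof of a theorem of Kinser and Rajchgot \cite{KR21}. Their theorem concerns three questions about an orbit closure in a representation variety of a type $D$ quiver:
\begin{enumerate}
\item which singularities it has;
\item which other orbit closures it contains;
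\item what its class is in equivariant $K$-theory.
\end{enumerate}
It reduces each of them to the same question about an orbit closure of a parabolic subgroup $P$ in $K\backslash G$, where $G=GL(a+b)$ and $K=GL(a)\times GL(b)$ is the block diagonal subgroup.

The reduction comes from embedding the representation variety in a slice of $K\backslash G$. The main difficulty is to show that the $P$-orbit of a representation meets the slice only in isomorphic representations. In \cite{KR21} this is done by describing the orbits on both sides with rank functions and matching the two lists. Here we build the embedding one arrow at a time. At each step, an isomorphism of representations can be read off from any element of $P$ carrying one point to the other, so no invariants of orbits are needed.

\subsection{Summary of results and methods}
The following is \cite[Thm.~1.1]{KR21}. The notation is recalled in Section \ref{sect:prelim}.

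\begin{theorem}[Kinser--Rajchgot]\label{thm:main}
Let $Q$ be a quiver of type $D$, with any orientation, and let $\bd$ be a dimension vector. There exist integers $a,b$, a parabolic subgroup $P$ of $G=GL(a+b)$, and an open subvariety $U\subseteq K\backslash G$ with the following properties.
\begin{enumerate}[(i)]
\item There is an order preserving injection $\Omega\mapsto\Omega^\dagger$ from the $GL(\bd)$-orbit closures in $\rep_Q(\bd)$ to the $P$-orbit closures in $K\backslash G$. Its image consists of the $P$-orbit closures in $\rep_Q(\bd)^\dagger$ which meet $U$.
\item For some smooth affine variety $A$, there is an isomorphism $\rep_Q(\bd)\times A\cong U\cap\rep_Q(\bd)^\dagger$ carrying $\Omega\times A$ isomorphically onto $U\cap\Omega^\dagger$ for every $\Omega$. In particular, every singularity of $\Omega$ is smoothly equivalent to one of $\Omega^\dagger$.
\item Let $T\leq G$ and $T(\bd)\leq GL(\bd)$ be the diagonal tori. There is a group homomorphism $f\colon K_T(K\backslash G)\to K_{T(\bd)}(\rep_Q(\bd))$ with $f([\cO_{\Omega^\dagger}])=[\cO_\Omega]$ for every $\Omega$.
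\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:wording}
In \cite{KR21} the description of the image in (i) is printed without the words ``in $\rep_Q(\bd)^\dagger$''. They have to be understood. Since $K\backslash G$ is itself a $P$-orbit closure meeting $U$, omitting them would force $\rep_Q(\bd)^\dagger=K\backslash G$. This fails in general for the embedding of \cite{KR21}, and Proposition \ref{prop:failure} shows that no other construction can achieve it.
\end{remark}

The proof is organized as follows. We identify $K\backslash G$ with the variety of idempotent matrices of rank $a$. Section \ref{sect:slice} contains a normal form for idempotents with an invertible corner block, and defines a \emph{model}, which is our induction hypothesis. Section \ref{sect:embedding} contains the inductive step (Proposition \ref{prop:step}) and starts the induction at the branch point. Theorem \ref{thm:main} is deduced in Section \ref{sect:proof}. The only outside results used in its proof are Gabriel's theorem and the basic facts on $K$-theory in Section \ref{sect:K}. Section \ref{sect:failure} justifies Remark \ref{rmk:wording} and is not part of the proof.

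\subsection{Relation to existing literature}

\subsubsection*{Type $A$ quivers}
The idea of embedding a representation variety in a flag variety by way of the graphs of its maps is due to Zelevinsky \cite{Zel85}; see also \cite{LM98}. It was extended from equioriented to bipartite quivers in \cite{KR15}, where other orientations are reduced to the bipartite one. Xu and Zhang \cite{XZ23} treat all orientations directly, again using rank conditions, and give a type $D$ example with a different target. Our formula \eqref{eq:ratio} is the type $D$ analogue of the ratio formulas of \cite{KMS06,KKR19}.

\subsubsection*{Type $D$ quivers}
Bobi\'nski and Zwara \cite{BZ02} first compared type $D$ singularities with those in double Grassmannians, using Auslander--Reiten quivers and Hom-controlled functors. The only earlier proof of the full Theorem \ref{thm:main} that we know is the one in \cite{KR21}. It passes to a larger bipartite quiver \cite[\S2.5]{KR21}, separates quiver orbits by ranks using a theorem of Auslander and the list of indecomposables \cite[\S3]{KR21}, and constructs a slice \cite[\S4]{KR21}. It then compares these ranks, case by case, with those in Wyser's description \cite{Wys16} of orbit closures in $K\backslash G$ \cite[\S\S5--6]{KR21}. A similar plan is followed for symmetric quivers in \cite{KLR24}.

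We keep several ideas from \cite{KR21}: the use of a slice with a product decomposition, in the manner of \cite[Lem.~A.4]{KL79}; the doubling of vertex spaces; transposition to reverse arrows; and, for one orientation, a second copy of the branch vertex attached by an invertible map. Lemma \ref{lem:corner} is an explicit instance of the local structure theorem of Brion, Luna, and Vust \cite{BLV86}, which we prove directly. What is new is the inductive construction and the condition (M2) below, which together replace all of the rank computations.

\subsection*{Remark on the field $k$}
The field $k$ is algebraically closed, with no restriction on its characteristic. Vector spaces and modules are finite dimensional, and orbit closures are reduced.

\section{Preliminaries}\label{sect:prelim}

\subsection{Quivers and representation varieties}
Number the vertices of $Q$ so that $1$ and $2$ are leaves adjacent to the branch point $3$, and $3,4,\dots,n$ lie in this order along the remaining branch. Put $V_i=k^{\bd(i)}$. The group $GL(\bd)=\prod_i GL(V_i)$ acts by change of basis on
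\[
\rep_Q(\bd)=\bigoplus_{i\to j}\Hom(V_i,V_j).
\]
There are finitely many orbits by Gabriel's theorem \cite{Gab72}. Hence every irreducible stable closed subset, in particular $\rep_Q(\bd)$ itself, is an orbit closure.

We use column vectors and left actions; transposing gives the conventions of \cite{KR21}. A linear map $\varphi$ between two different summands of a direct sum is extended by zero to the whole sum. Thus $1+\varphi$ is invertible, with inverse $1-\varphi$.

\subsection{Equivariant $K$-theory}\label{sect:K}
For a torus $T$ acting on a variety $Y$, let $K_T(Y)$ be the Grothendieck group of equivariant coherent sheaves. We use three standard facts; see \cite{Tho87}, or \cite[Ch.~5]{CG97} over $\mathbb{C}$.
\begin{enumerate}
\item[(K1)] An equivariant morphism $Y\to Z$ of smooth varieties induces a functorial pullback $[\mathcal F]\mapsto\sum_i(-1)^i[\mathrm{Tor}_i^{\cO_Z}(\mathcal F,\cO_Y)]$.
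\item[(K2)] If $X$ is a $T$-module, then $K_T(X)$ is the group ring $\ZZ[\Lambda]$ of the character lattice $\Lambda$.
\item[(K3)] If $N$ is another $T$-module, then pushing forward from $X$ to $X\oplus N$ and pulling back to $X$ is multiplication by $\prod_\chi(1-\chi^{-1})$. Here $\chi$ runs over the weights of $N$, with multiplicity. This follows from the Koszul resolution.
\end{enumerate}

\subsection{The symmetric variety as a variety of idempotents}
Let $\Idem(E)$ be the variety of idempotent endomorphisms of a vector space $E$, with $GL(E)$ acting by $q\cdot e=qeq^{-1}$. Its connected components are its orbits, one for each rank. The centralizer of $e=\diag(1_a,0_b)$ in $G$ is $K$, and its centralizer in the Lie algebra of $G$ is the Lie algebra of $K$. So $Kg\mapsto g^{-1}\cdot e$ is an isomorphism from $K\backslash G$ onto the rank $a$ component of $\Idem(k^{a+b})$. It turns right multiplication by $q$ into the action of $q^{-1}$, and we use it to identify the two varieties.

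\section{Slices in varieties of idempotents}\label{sect:slice}

\subsection{Two matrix lemmas}
Let $E$ and $V$ be vector spaces, let $\oV$ be a second copy of $V$, and put $E'=\oV\oplus E\oplus V$. In this block decomposition, define an idempotent $e^+$ for each $e\in\Idem(E)$, and a subgroup $R\leq GL(E')$, by
\[
e^+=\begin{bmatrix}0&0&0\\0&e&0\\1&0&1\end{bmatrix},
\qquad
R=\left\{\begin{bmatrix}g&*&*\\0&1&*\\0&0&1\end{bmatrix}\ :\ g\in GL(\oV)\right\}.
\]

\begin{lemma}\label{lem:corner}
The map $(r,e)\mapsto r\cdot e^+$ is an isomorphism from $R\times\Idem(E)$ onto the open set of those $c\in\Idem(E')$ whose corner block $c_{31}$ is invertible.
\end{lemma}

\begin{proof}
An idempotent $c$ has the form $e^+$ if and only if
\begin{equation}\label{eq:four}
c_{31}=1,\qquad c_{21}=0,\qquad c_{32}=0,\qquad c_{11}=0.
\end{equation}
Indeed, given \eqref{eq:four}, the first block column of $c^2=c$ says that the third column of $c$ equals the first. The third block row then says that the first row of $c$ vanishes.

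Each element of $R$ is uniquely a product $(1+z_{13})(1+z_{12})(1+z_{23})\diag(g,1,1)$, where $z_{ij}$ is supported in block $(i,j)$. Apply these four factors to $c$, from right to left. They act on the four blocks in \eqref{eq:four}, respectively, by
\[
c_{31}\mapsto c_{31}g^{-1},\qquad c_{21}\mapsto c_{21}+z_{23}c_{31},\qquad
c_{32}\mapsto c_{32}-c_{31}z_{12},\qquad c_{11}\mapsto c_{11}+z_{13}c_{31},
\]
and no factor changes a block earlier in this list. So $R$ preserves the invertibility of $c_{31}$. When $c_{31}$ is invertible, exactly one element of $R$ brings $c$ to the form \eqref{eq:four}, and this element is a regular function of $c$. This gives the inverse morphism.
\end{proof}

For a block upper triangular matrix $q$, we write $q_W$ for its diagonal block on a summand $W$.

\begin{lemma}\label{lem:graph}
Let $\varphi,\psi\colon V\to W$ be linear maps and let $q\in GL(V\oplus W)$. If both $q$ and $u=(1-\psi)q(1+\varphi)$ preserve $V$, then $\psi\, q_V=u_W\,\varphi$.
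\end{lemma}

\begin{proof}
Compare the lower left blocks in $(1-\psi)q=u(1-\varphi)$.
\end{proof}

\subsection{Models}
In the next definition, one should think of $X$ as the representation variety of the part of $Q$ treated so far, and of $W$ as the space to which the next arrow will be attached.

\begin{definition}\label{def:model}
Let $H$ be a product of general linear groups, and let $X$ and $W$ be $H$-modules. A \emph{model} of $(X,W)$ for $H$ consists of:
\begin{itemize}
\item an ordered direct sum of $H$-modules $E=E_1\oplus\dots\oplus E_m$, one of which is $W$, with its group $P\leq GL(E)$ of block upper triangular matrices;
\item an $H$-module $S=X\oplus N$, where the diagonal torus of $H$ fixes no nonzero vector of $N$, and an $H$-equivariant morphism $\eta\colon S\to\Idem(E)$;
\item a product $A$ of affine spaces and general linear groups, and a morphism of varieties $p\colon A\to P$ whose image contains $1$.
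\end{itemize}
These must satisfy two conditions.
\begin{enumerate}
\item[(M1)] The map $\mu\colon A\times S\to\Idem(E)$, $(\alpha,s)\mapsto p(\alpha)\cdot\eta(s)$, is an open immersion.
\item[(M2)] If $q\cdot\eta(x)=\eta(s)$ with $q\in P$, $x\in X$, and $s\in S$, then $s=hx$ for some $h\in H$ which acts on $W$ as $q_W$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rmk:dual}
A model of $(X,W)$ has a \emph{dual}, which is a model of $(X,W^*)$. Keep $S$ and $A$, and replace $E$, $\eta(s)$, $p(\alpha)$ by $E_m^*\oplus\dots\oplus E_1^*$, $\eta(s)^*$, $(p(\alpha)^*)^{-1}$. Both conditions persist, because $q\mapsto(q^*)^{-1}$ identifies the two parabolic groups and $(q\cdot e)^*=(q^*)^{-1}\cdot e^*$.
\end{remark}

\section{Embedding representation varieties one arrow at a time}\label{sect:embedding}

\subsection{The two leaves}

\begin{lemma}\label{lem:base}
For any vector spaces $V_1,V_2$, the pair $(0,V_1\oplus V_2)$ has a model for $H=GL(V_1)\times GL(V_2)$ with $m=1$ and $N=0$.
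\end{lemma}

\begin{proof}
Take $E=E_1=V_1\oplus V_2$, so that $P=GL(E)$, and put $\eta(0)=\diag(1,0)$. The stabilizer of $\eta(0)$ is $H$, which gives (M2). Let $A=\Hom(V_1,V_2)\times\Hom(V_2,V_1)$ and $p(y,z)=(1+y)(1+z)$. Then
\begin{equation}\label{eq:chart}
p(y,z)\cdot\eta(0)=(1+y)\cdot\begin{bmatrix}1&-z\\0&0\end{bmatrix}=\begin{bmatrix}1+zy&-z\\y+yzy&-yz\end{bmatrix}.
\end{equation}
For fixed $y$, these are exactly the idempotents whose image is the graph of $y$. The graphs form an open set of the Grassmannian on which $y$ is a coordinate, and $-z$ is the upper right block. This gives (M1).
\end{proof}

\subsection{Attaching an arrow}

\begin{proposition}\label{prop:step}
Suppose that $(X,W)$ has a model for $H$, and let $V$ be a vector space. Then
\[
(X\oplus\Hom(V,W),\,V)\qquad\text{and}\qquad(X\oplus\Hom(W,V),\,V)
\]
have models for $H\times GL(V)$. Denoting their data by primes, we have $p'(\alpha)_V=1$ for all $\alpha\in A'$, and $N'=N$ if $m=1$.
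\end{proposition}

\begin{proof}
It suffices to treat the first pair. For the second, dualize the given model, attach $V^*$ using $\Hom(V^*,W^*)=\Hom(W,V)$, and dualize again.

\emph{Construction.} Say $W=E_i$. Write $F_j=E_1\oplus\dots\oplus E_j$ and $M=E_i\oplus\dots\oplus E_m$. Take $E'$ and $R$ as in Lemma \ref{lem:corner}, but define $P'$ by the order
\begin{equation}\label{eq:order}
E'=\oV\oplus E_1\oplus\dots\oplus E_{i-1}\oplus V\oplus E_i\oplus\dots\oplus E_m .
\end{equation}
Let $GL(V)$ act in the same way on $V$ and $\oV$. Set
\[
S'=S\oplus\Hom(V,M),\qquad \eta'(s,\psi)=(1+\psi)\cdot\eta(s)^+ .
\]
Then $\eta'$ is equivariant. The complement $N'=N\oplus\Hom(V,E_{i+1}\oplus\dots\oplus E_m)$ has no nonzero torus fixed vector, since the scalars of $GL(V)$ act on the new summand with weight $-1$.

Extend the elements of $P$ by the identity on $\oV\oplus V$, so that $P\leq P'$. The group $R_0=R\cap P'$ consists of the elements of $R$ whose block $V\to M$ vanishes. As a variety, it is $GL(\oV)$ times an affine space. Set
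\[
A'=A\times R_0,\qquad p'(\alpha,r_0)=p(\alpha)\,r_0 .
\]
The last sentence of the proposition is clear from these formulas.

\emph{Proof of} (M1). The group $P$ normalizes $R$. So by Lemma \ref{lem:corner} and (M1) for the given model, the map
\[
A\times R\times S\to\Idem(E'),\qquad
(\alpha,r,s)\mapsto p(\alpha)r\cdot\eta(s)^+=\bigl(p(\alpha)\,r\,p(\alpha)^{-1}\bigr)\cdot\mu(\alpha,s)^+
\]
is an open immersion. Composing it with the isomorphism $R_0\times\Hom(V,M)\to R$ given by $(r_0,\psi)\mapsto r_0(1+\psi)$, we obtain $\mu'$.

\emph{Proof of} (M2). Suppose that $q\cdot\eta'(x,\varphi)=\eta'(s,\psi)$ with $q\in P'$, $x\in X$, and $\varphi\in\Hom(V,W)$. Put $u=(1-\psi)q(1+\varphi)$, so that
\[
u\cdot\eta(x)^+=\eta(s)^+ .
\]
All three factors of $u$ preserve $\oV$. Since $e^+(\oV)=V$ for every $e$, it follows that $u$ preserves $V$. In other words, $q$ carries the graph of $\varphi$ onto the graph of $\psi$. The first graph lies in the $P'$-stable subspace $\oV\oplus V\oplus F_i$, hence so does the second. Therefore $\psi\in\Hom(V,W)$.

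Now all three factors of $u$ preserve $\oV\oplus F_j$ for $j<i$, and $\oV\oplus V\oplus F_j$ for $j\geq i$. So the automorphism $\bar u$ induced by $u$ on $E=E'/(\oV\oplus V)$ lies in $P$. It satisfies $\bar u\cdot\eta(x)=\eta(s)$. By (M2) for the given model, $s=hx$ for some $h\in H$ acting on $W$ as $\bar u_W$.

Finally, apply Lemma \ref{lem:graph} to the maps induced by $q$ and $u$ on
\[
(\oV\oplus V\oplus F_i)/(\oV\oplus F_{i-1})=V\oplus W.
\]
It gives $\psi\,q_V=\bar u_W\,\varphi$. Thus $(h,q_V)\in H\times GL(V)$ sends $(x,\varphi)$ to $(s,\psi)$, and it acts on $V$ as $q_V$.
\end{proof}

\subsection{The branch point}
Let $X_j$ be the representation variety of the full subquiver of $Q$ on the vertices $1,\dots,j$, and let $H_j=GL(V_1)\times\dots\times GL(V_j)$.

\begin{lemma}\label{lem:branch}
The pair $(X_3,V_3)$ has a model for $H_3$.
\end{lemma}

\begin{proof}
If the two arrows both point towards $3$, or both point away from it, then $X_3$ is $\Hom(V_1\oplus V_2,V_3)$ or $\Hom(V_3,V_1\oplus V_2)$. In these cases apply Proposition \ref{prop:step} to Lemma \ref{lem:base}.

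Otherwise we may assume that the arrows are $1\to3\to2$, and we replace the second map by the inclusion of its graph. Let $C$ be a copy of $V_3$ and let $Y=V_3\oplus V_2$. Lemma \ref{lem:base} and Proposition \ref{prop:step} give a model of
\[
(\Hom(V_1\oplus C,Y),\,Y)\qquad\text{for}\qquad \widetilde H=GL(V_1)\times GL(C)\times GL(Y).
\]
Denote its data by tildes. We have $\widetilde N=0$ and $\widetilde p(\alpha)_Y=1$ for all $\alpha$.

Embed $H_3$ in $\widetilde H$ by $(h_1,h_2,h_3)\mapsto(h_1,h_3,h_3\oplus h_2)$. Let $E$ be $\widetilde E$ with the summand $Y$ split into $V_3$ followed by $V_2$, so that $P=\{q\in\widetilde P: q_Y(V_3)=V_3\}$. Put $N=\Hom(V_1,V_2)$ and $\eta=\widetilde\eta\circ\sigma$, where $\sigma$ is the $H_3$-equivariant map
\[
S=\Hom(V_1,V_3)\oplus\Hom(V_3,V_2)\oplus N\to\Hom(V_1\oplus C,Y),\qquad
\sigma(\beta,\gamma,\nu)=\begin{bmatrix}\beta&1\\ \nu&\gamma\end{bmatrix}.
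\]
Let $A=\widetilde A\times GL(C)$ and $p(\alpha,t)=\widetilde p(\alpha)\,t$, where $t$ acts on $E$ as an element of $\widetilde H$. This lies in $P$ because its diagonal block on $Y$ is $1$.

The map $(t,s)\mapsto t\,\sigma(s)$, given by the action of $GL(C)$, identifies $GL(C)\times S$ with the open set of $\Hom(V_1\oplus C,Y)$ where the block $C\to V_3$ is invertible. Since $p(\alpha,t)\cdot\eta(s)=\widetilde\mu(\alpha,t\,\sigma(s))$, condition (M1) follows.

Suppose that $q\cdot\eta(\beta,\gamma,0)=\eta(\beta',\gamma',\nu)$ with $q\in P$. By (M2) for $\widetilde\eta$, there are $h_1\in GL(V_1)$ and $t\in GL(C)$ with
\[
q_Y\begin{bmatrix}\beta&1\\0&\gamma\end{bmatrix}
=\begin{bmatrix}\beta'&1\\ \nu&\gamma'\end{bmatrix}\begin{bmatrix}h_1&0\\0&t\end{bmatrix}.
\]
As $q_Y$ preserves $V_3$, the first column gives $\nu=0$ and $\beta'h_1=q_{V_3}\beta$. The second column says that $(1-\gamma')q_Y(1+\gamma)$ preserves $V_3$. By Lemma \ref{lem:graph}, $\gamma'q_{V_3}=h_2\gamma$ for some $h_2\in GL(V_2)$. So $(h_1,h_2,q_{V_3})$ is the element required by (M2).
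\end{proof}

\begin{example}
Let $Q$ be of type $D_4$ with maps $\varphi_i\colon V_i\to V_3$ for $i=1,2,4$. Lemma \ref{lem:branch} and one more application of Proposition \ref{prop:step} give $E=\oV_4\oplus(V_1\oplus V_2)\oplus V_4\oplus V_3\oplus\oV_3$ and $N=\Hom(V_4,\oV_3)$. On $\rep_Q(\bd)$ the embedding is
\[
\eta(\varphi_1,\varphi_2,\varphi_4)=
\left[\begin{array}{c|cc|c|c|c}
0&0&0&0&0&0\\ \hline
0&1&0&0&0&0\\
0&0&0&0&0&0\\ \hline
1&0&0&1&0&0\\ \hline
\varphi_4&0&\varphi_2&0&1&0\\ \hline
0&\varphi_1&\varphi_2&-\varphi_4&1&0
\end{array}\right],
\]
where the lines mark the blocks of $P$.
\end{example}

\section{Proof of the main theorem}\label{sect:proof}

Put $X=\rep_Q(\bd)$ and $H=GL(\bd)$. Starting from Lemma \ref{lem:branch} and applying Proposition \ref{prop:step} for $j=4,\dots,n$, we obtain a model of each $(X_j,V_j)$ for $H_j$. Fix the last one, which is a model of $(X,V_n)$ for $H$.

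Choose a basis of $T(\bd)$-weight vectors in each $E_i$. This identifies $GL(E)$ with $G=GL(a+b)$, where $a$ and $b$ are the rank and corank of $\eta(0)$, and $T(\bd)$ acts on $E$ through $T$. Let $U$ be the image of $\mu$. Since $A\times S$ is connected, $U$ is an open subvariety of the component $K\backslash G$ of $\Idem(E)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\Omega=\overline{Hx}$, define $\Omega^\dagger=\overline{P\cdot\eta(x)}$. This does not depend on the choice of $x$, because $\eta$ is equivariant and $H$ acts on $E$ through $P$. For the same reason, together with (M2), we have $\mu^{-1}(P\cdot\eta(x))=A\times Hx$. Since $\mu$ is an open immersion, taking closures gives
\begin{equation}\label{eq:key}
\mu^{-1}(\Omega^\dagger)=A\times\Omega .
\end{equation}
Both sides are reduced, so this is an equality of schemes.

(i) If $\Omega\subseteq\Omega'$, then $\eta(x)\in(\Omega')^\dagger$ by \eqref{eq:key}, so $\Omega^\dagger\subseteq(\Omega')^\dagger$. The converse, and with it injectivity, is immediate from \eqref{eq:key}. Each $\Omega^\dagger$ lies in $X^\dagger$ and meets $U$. Conversely, if a $P$-orbit closure in $X^\dagger$ meets the open set $U$, then its dense orbit meets $U\cap X^\dagger=\mu(A\times X)$. That orbit therefore contains $\eta(x)$ for some $x\in X$.

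(ii) By \eqref{eq:key}, the restriction of $\mu$ to $A\times X$ is the required isomorphism. The claim on singularities follows because $A\times\Omega\to\Omega$ is smooth and surjective.

(iii) Choose $\alpha_0\in A$ with $p(\alpha_0)=1$. Under $\mu$, the map $\eta$ becomes the inclusion of $\{\alpha_0\}\times S$, and $\cO_{\Omega^\dagger}$ becomes $\cO_{A\times\Omega}$, which is flat over $A$. So the higher Tor sheaves in (K1) vanish, and $\eta^*[\cO_{\Omega^\dagger}]=[\cO_\Omega]$ in $K_{T(\bd)}(S)$.

Let $f_0\colon K_T(K\backslash G)\to K_{T(\bd)}(X)$ be restriction to $T(\bd)$ followed by pullback along $\eta|_X$. By (K3),
\begin{equation}\label{eq:ratio}
f_0([\cO_{\Omega^\dagger}])=\varepsilon\,[\cO_\Omega],\qquad\text{where}\quad
\varepsilon=\prod_\chi(1-\chi^{-1})=f_0([\cO_{X^\dagger}])
\end{equation}
and $\chi$ runs over the weights of $N$. No such $\chi$ is trivial. Hence multiplication by $1-\chi^{-1}$ on $K_{T(\bd)}(X)=\ZZ[\Lambda]$ is injective. Its cokernel $\ZZ[\Lambda/\langle\chi\rangle]$ is a free abelian group, so it has an additive left inverse. Composing these gives an additive left inverse $\rho$ of multiplication by $\varepsilon$, and we take $f=\rho\circ f_0$.
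\end{proof}

\begin{remark}
The map described in \cite[\S7]{KR21} is a composite of pullbacks, like $f_0$. Pullbacks preserve generic rank, whereas $[\cO_X]$ has rank $1$ and $[\cO_{X^\dagger}]$ has rank $0$ whenever $X^\dagger\neq K\backslash G$. So a division as in \eqref{eq:ratio} is needed for that embedding too.
\end{remark}

\section{Failure of openness}\label{sect:failure}

We end by showing that the words added in Remark \ref{rmk:wording} cannot be removed.

\begin{proposition}\label{prop:failure}
Let $Q$ be a quiver of type $D_5$ containing the arrows $1\to3\to4\to5$, and let $\bd=(1,0,5,5,1)$. For any $a,b,P,U,A$ and any map $\Omega\mapsto\Omega^\dagger$ satisfying Theorem \ref{thm:main}(ii), we have $\rep_Q(\bd)^\dagger\neq K\backslash G$.
\end{proposition}

\begin{proof}
A representation is a triple $(x_1,x_2,x_3)$ consisting of a column, a $5\times5$ matrix, and a row. The irreducible cubic $x_3x_2x_1=0$ is an orbit closure $\Omega$, and it is singular only where $x_1=0$ or $x_3=0$. Suppose that $\rep_Q(\bd)^\dagger=K\backslash G$. Then $D=\Omega^\dagger$ is a prime divisor with the following property:
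\begin{itemize}
\item[$(*)$] $D$ has a point $c$ of multiplicity $3$, near which its singular locus has codimension at least $5$ in $K\backslash G$.
\end{itemize}
After translating, we may assume that $D$ is stable under the upper triangular Borel subgroup $B$.

For $0\leq i\leq\min(a,b)$, let $\delta_i$ be the lower left $i\times i$ minor of an idempotent, with $\delta_0=1$. In the notation of Lemma \ref{lem:corner}, with $j=\dim V\leq i$ and $g$ the upper left block of $r$, we have
\begin{equation}\label{eq:minors}
\delta_i(r\cdot e^+)=\pm\det(g)^{-1}\,\delta_{i-j}(e).
\end{equation}
Applying that lemma $\min(a,b)$ times with $j=1$ ends at the idempotent $0$ or $1$. It follows that the locus where no $\delta_i$ vanishes is a single $B$-orbit. So $D$ is a component of the divisor of some $\delta_i$.

Suppose first that this divisor is not equal to $D$. Through the smooth maps $K\backslash G\leftarrow G\to G/B$, it corresponds to a $K$-stable divisor of class $\omega_i+\omega_{a+b-i}$, where the $\omega_l$ are the fundamental weights. Effective classes on $G/B$ are dominant, so $D$ corresponds to a $K$-stable divisor of class $\omega_i$ or $\omega_{a+b-i}$. Since $T\leq K$, the equation of this divisor is a $T$-eigenvector, hence a Pl\"ucker coordinate. Locally this is a minor of a generic matrix, so the singular locus is empty or of pure codimension $4$. This contradicts $(*)$.

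Thus $\delta_i$ is an equation for $D$. The locus where the $i\times i$ corner block has corank at least $2$ lies in the singular locus of $D$. Being determinantal, it has codimension at most $4$ at each of its points. By $(*)$, the corank at $c$ is therefore $1$. Conjugation by the block diagonal subgroup $GL(i)\times1\times GL(i)$ only rescales $\delta_i$, so we may assume that $\delta_{i-1}(c)\neq0$.

Now Lemma \ref{lem:corner} and \eqref{eq:minors} with $j=i-1$ show that the linear function $\delta_1$ vanishes to order exactly $3$ at some point of a variety of idempotents. Use the chart \eqref{eq:chart} centered at that point. The only cubic term there is $yzy$, and it occurs only in the sum $y+yzy$. So a linear function of the matrix entries with no terms of degree $1$ has none of degree $3$, a contradiction.
\end{proof}

\end{document}
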